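\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\F{\mathbb{F}}
\def\ball{\mathbb{B}^d_{\mathbb{N}}}
\def\hardy{\mathbb{H}^2_d}
\def\mult{\mathbb{H}^\infty_d}
\def\A{\mathcal{A}_d}
\def\cR{\mathcal{R}}
\def\fB{\mathfrak{B}}
\def\fz{\mathfrak{z}}
\def\schur{\mathscr{L}_d}
\def\eps{\epsilon}
\def\nbre{\mathrm{Re}\,}
\def\nbran{\mathrm{Ran}\,}
\def\nbker{\mathrm{Ker}\,}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\newcommand{\ov}{\overline}

\numberwithin{equation}{section}
\numberwithin{subsection}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{eg}[subsection]{Example}

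\begin{document}
\title{Unrestricted Limits and the Failure of Fatou's Formula\\ for Non-commutative Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jury and Martin proved that the Radon-Nikodym derivative of a non-commutative (NC) measure is the strong resolvent limit of the real part of its Herglotz-Riesz transform along the radius ending at the right free shift. We show that the same limit is attained along every net of strict row contractions converging $*-$strongly to that shift, and we compute the limit exactly. It is given by the classical formula of Fatou with a projection inserted.

In two or more variables the projection cannot be removed. The contractive multipliers of the Fock space all of whose Clark measures are singular form a dense $G_\delta$ set in the Fock space norm, and they remain dense if one requires continuity up to the boundary. Thus singularity of the Clark measure does not imply that a multiplier is inner. It also follows that a positive multi-Toeplitz operator with a non-zero factorable minorant need not be factorable, which answers a question of Popescu.
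\end{abstract}

\section{Introduction}

In this paper we determine how much of Fatou's theorem survives in several non-commuting variables. Let $b$ be an analytic self-map of the unit disk, $\D$, and let $\mu_b$ be its Clark measure, the measure on $\partial\D$ with Poisson transform $\nbre (1+b)(1-b)^{-1}$. The classical theorem \cite{Fatou,Hoff} gives three pieces of information. First, this harmonic function converges almost everywhere to the density of $\mu_b$, and the approach to the boundary need not be radial. Second, the density is
$$ \frac{1-|b(\zeta)|^2}{|1-b(\zeta)|^2}; \quad\quad \zeta\in\partial\D. $$
Third, and as a consequence, $\mu_b$ is singular precisely when $b$ is inner.

In the non-commutative (NC) theory, the Hardy space is replaced by the full Fock space, $\hardy$, and the shift by the tuples $L$ and $R$ of left and right free shifts. A contractive NC function $B$ has a Herglotz function $H_B=(I+B)(I-B)^{-1}$ and an NC Clark measure $\mu_B$, which is a positive functional on the operator system generated by the non-commutative disk algebra. (Definitions are in Section \ref{back}.) Jury and Martin \cite{JM-Fatou} attach to $\mu_B$ a Radon-Nikodym derivative $T$, a positive and generally unbounded operator in $\hardy$. Their NC Fatou Theorem is the radial limit
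\begin{equation}\label{radial}
(I+T)^{-1}=SOT-\lim_{r\uparrow1}\left(I+\nbre H_B(rR)\right)^{-1}.
\end{equation}
Writing $b:=B(R)$, they ask whether $T$ obeys \emph{Fatou's formula},
\begin{equation}\label{FF}
(I-b^*)\,T\,(I-b)=I-b^*b,
\end{equation}
in the sense of quadratic forms. They prove the inequality `$\leq$', so that inner functions have singular NC Clark measures, and they note that equality would follow from a factorization $2I-b-b^*=G^*G$ with $G$ a right multiplier. For NC rational $B$, the derivative has since been computed, and singularity of $\mu_B$ has been shown to be equivalent to $B$ being inner \cite{JM-sub,JMS}. To our knowledge the general case has remained open. So has a related question of Popescu \cite{Pop-entropy}, studied in \cite[Question 1]{JM-sub}: if a bounded positive multi-Toeplitz operator dominates $F^*F$ for some non-zero right multiplier $F$, must it be of the form $G^*G$?

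We prove that the first of the three classical statements extends, with no restriction on the direction or speed of approach. The second and third are false for every $d\geq2$, and we give the statements that replace them. One might hope to rescue them by assuming that $B$ is continuous up to the boundary, or by asking that they hold for almost every member of the Clark family $\mu_{\alpha B}$, $\alpha\in\partial\D$. Our counterexamples rule out both.

\begin{remark}[On methods]
The convergence proof combines Popescu's Poisson kernel \cite{Pop-Poisson} with Simon's decomposition of forms \cite{Simon1}, in a variational argument of the kind due to Mosco \cite{Mosco}. It uses neither (\ref{radial}) nor the factorization theory on which the proof of (\ref{radial}) in \cite{JM-Fatou} rests. The projection in our formula for $T$ comes from the standard splitting of a linear relation into regular and singular parts \cite{Ando,HSSS}. That singularity is a $G_\delta$ condition is an idea familiar from \cite{Simon2}. The counterexamples use isometries of the form $v(R_1)R_2$, an instance of which appears in \cite[Section 3]{JM-Fatou}.
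\end{remark}

\subsection{Readers' guide}
Section \ref{back} fixes notation and collects the results that we quote. Section \ref{limits} proves the convergence statement below (Theorem \ref{main}), and Section \ref{formula} identifies the limit (Theorem \ref{RN}).

\begin{thm*}[Unrestricted NC Fatou Theorem]
Let $T$ be the Radon-Nikodym derivative of $\mu_B$, and let $b=B(R)$. If $X$ runs through any net of strict row contractions on $\hardy$ converging $*-$strongly to $R$, then
$$ (I+T)^{-1}=SOT-\lim_{X\to R}\left(I+\nbre H_B(X)\right)^{-1}. $$
Moreover, $\nbran(I-b)$ is a core for $\sqrt T$ and
$$ (I-b^*)\,T\,(I-b)=D_bPD_b; \quad\quad D_b:=\sqrt{I-b^*b}, $$
where $P$ projects onto the closure of $\{k \,|\, D_bk\in\nbran(I-b^*)\}$.
\end{thm*}

Here $X$ need not commute with $L$, and it may be a tuple of finite matrices (Corollary \ref{matrix}). Strong convergence of $X$ to $R$ is not sufficient (Example \ref{sot}). Section \ref{counter} contains the main construction (Theorem \ref{generic} and Corollary \ref{answers}).

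\begin{thm*}[Failure of Fatou's formula]
Let $d\geq2$. Every contractive NC function is the limit, in the norm of $\hardy$, of contractive elements $B$ of the free disk algebra such that $\mu_{\alpha B}$ is singular for every $\alpha\in\partial\D$. When such a $B$ is not inner, Equation (\ref{FF}) fails for every $\alpha B$, and $2I-b-b^*$ has a non-zero factorable minorant but is not factorable.
\end{thm*}

Section \ref{weak} uses the same isometries to produce a non-zero NC measure which is both singular and weak$-*$ continuous. This contradicts an equivalence asserted in \cite{JM-ncld}. No result of that paper is used here.

\section{Background: The free Hardy space and NC measures}\label{back}

\subsection{Multipliers and the Poisson kernel}
Fix a finite $d\geq1$ and let $\F^d$ be the set of words in $1,\dots,d$. The Fock space $\hardy$ consists of the power series $\sum_{\omega\in\F^d}h_\omega\fz^\omega$ in non-commuting variables $\fz_1,\dots,\fz_d$ with square-summable coefficients. Inner products are conjugate linear on the left. The isometries $L_k$ and $R_k$ multiply by $\fz_k$ on the left and on the right. For a $d-$tuple $X$ of operators, put $X^{i_1\cdots i_n}:=X_{i_1}\cdots X_{i_n}$ and $\|X\|:=\|\sum X_kX_k^*\|^{1/2}$. We call $X$ a \emph{strict row contraction} if $\|X\|<1$. Those acting on finite-dimensional spaces form the NC unit ball, $\ball$.

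Let $\mult$ be the algebra of power series which are bounded on $\ball$, and let the \emph{free disk algebra}, $\A$, be the closure of the polynomials in $\mult$. We use the following standard facts \cite{DP-inv,Pop-freeholo}. If $F\in\mult$ and $\|X\|<1$, then the homogeneous expansion of $F(X)$ converges in norm. The map $F\mapsto F(R):=SOT-\lim_{r\uparrow1}F(rR)$ is an isometry of $\mult$ onto the commutant, $R^\infty_d$, of $L$. We write $\|F\|_2=\|F(R)1\|$ for the Fock space norm, and call $F$ \emph{inner} if $F(R)$ is an isometry. Since $1$ is cyclic for $L$, strong convergence of a bounded net in $R^\infty_d$ is the same as convergence in $\|\cdot\|_2$. Elements of $R^\infty_d$ are lower triangular with respect to degree, so their adjoints map polynomials to polynomials.

For a strict row contraction $X$ on $\mathcal H$, Popescu's \emph{Poisson kernel} \cite{Pop-Poisson} is the isometry
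$$ K_X:\mathcal H\to\hardy\otimes\mathcal H,\quad\quad K_Xh:=\sum_{\omega}R^\omega1\otimes\Delta_X(X^\omega)^*h;\quad\quad \Delta_X:=\Big(I-\sum X_kX_k^*\Big)^{1/2}. $$
It obeys $K_XX_k^*=(R_k^*\otimes I)K_X$, and consequently
\begin{equation}\label{Poisson}
F(X)=K_X^*\,(F(R)\otimes I)\,K_X;\quad\quad F\in\mult.
\end{equation}

\subsection{NC Clark measures}
An \emph{NC measure} is a positive linear functional on the norm closure, $\mathscr A_d$, of the span of the operators $L^\omega$ and their adjoints. It defines a form on polynomials by $q_\mu(p):=\mu(p(L)^*p(L))$. Let $\schur$ be the set of $B\in\mult$ with $\|B\|_\infty\leq1$ and $|B(0)|<1$. The last condition excludes only the unimodular constants. For $B\in\schur$ and $\|X\|<1$, the operator $I-B(X)$ is invertible, and $H_B=(I+B)(I-B)^{-1}$ satisfies
\begin{equation}\label{Cayley}
\ip{h}{\nbre H_B(X)h}=\|f\|^2-\|B(X)f\|^2;\quad\quad h=(I-B(X))f.
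\end{equation}
The \emph{NC Clark measure} $\mu=\mu_B$ is determined by
\begin{equation}\label{Clark}
q_\mu(p)=\lim_{r\uparrow1}\ip{p}{\nbre H_B(rR)p},
\end{equation}
and every non-zero NC measure arises in this way; see \cite{Pop-freeharm} and \cite[Sections 3 and 6]{JM-Fatou}. For a fixed $p$, the number (\ref{Clark}) is a continuous function of finitely many coefficients of $B$.

The operator $I-B(R)$ is triangular with diagonal $1-B(0)\neq0$. It is therefore injective, and its range is dense because a contraction and its adjoint have the same fixed vectors.

\subsection{The Radon-Nikodym derivative}
Let $\mathcal K$ be the completion of the polynomials in the norm $(\|p\|^2+q_\mu(p))^{1/2}$. Let $\iota:\mathcal K\to\hardy$ be the contraction which fixes polynomials, and let $Q$ project onto $(\nbker\iota)^\perp$. By Simon's theorem \cite[Section 2]{Simon1}, $\|Qp\|^2_{\mathcal K}-\|p\|^2$ is the largest closable form below $q_\mu$. By \cite[Sections 4 and 5]{JM-Fatou}, it is the form of an NC measure $\mu_{ac}$. Its closure is $h\mapsto\|\sqrt Th\|^2$ for a positive self-adjoint operator $T$, the \emph{Radon-Nikodym derivative} of $\mu$, and the polynomials are a core for $\sqrt T$. One calls $\mu$ \emph{absolutely continuous} if $\mu=\mu_{ac}$, and \emph{singular} if $T=0$. Since $\mu_{ac}$ is a positive functional with $\mu_{ac}(I)=\|\sqrt T1\|^2$, singularity is equivalent to $\ip{1}{(I+T)^{-1}1}=1$.

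We compute resolvents by completing the square. If $A\geq0$ is self-adjoint, $g$ is any vector and $h\in\mathrm{Dom}\,\sqrt A$, then
\begin{equation}\label{square}
2\nbre\ip{g}{h}-\|h\|^2-\|\sqrt Ah\|^2=\ip{g}{(I+A)^{-1}g}-\big\|\sqrt{I+A}\,\big(h-(I+A)^{-1}g\big)\big\|^2.
\end{equation}
In particular, the supremum of the left side over any core for $\sqrt A$ is $\ip{g}{(I+A)^{-1}g}$.

\begin{lemma}\label{variational}
For $g\in\hardy$, we have $\ip{g}{(I+T)^{-1}g}=\sup_p\left(2\nbre\ip gp-\|p\|^2-q_\mu(p)\right)$, where $p$ ranges over the polynomials.
\end{lemma}
\begin{proof}
The right side is $\sup_p(2\nbre\ip{\iota^*g}{p}_{\mathcal K}-\|p\|_{\mathcal K}^2)=\|\iota^*g\|_{\mathcal K}^2$. By (\ref{square}) and $Q\iota^*=\iota^*$, the left side is $\sup_p(2\nbre\ip{\iota^*g}{Qp}_{\mathcal K}-\|Qp\|_{\mathcal K}^2)$, which is also $\|\iota^*g\|_{\mathcal K}^2$.
\end{proof}

\section{Unrestricted limits of NC Herglotz functions}\label{limits}

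In this section and the next, $B\in\schur$, $b=B(R)$, $\mu=\mu_B$, and $T$ is the Radon-Nikodym derivative of $\mu$. The notation $X\to R$ means that $X$ runs through a net of strict row contractions on $\hardy$ with $X_k\to R_k$ and $X_k^*\to R_k^*$ strongly, for each $k$.

\begin{thm}[Unrestricted NC Fatou Theorem]\label{main}
If $X\to R$, then $(I+\nbre H_B(X))^{-1}$ converges strongly to $(I+T)^{-1}$. For every $g\in\hardy$,
\begin{equation}\label{sup}
\ip{g}{(I+T)^{-1}g}=\sup_{f\in\hardy}\left(2\nbre\ip{g}{(I-b)f}-\|(I-b)f\|^2-\|f\|^2+\|bf\|^2\right).
\end{equation}
\end{thm}

The first assertion is strong resolvent convergence of $\nbre H_B(X)$ to $T$, and the choice $X=rR$ gives (\ref{radial}). We will bound the resolvents from above with the Poisson kernel, and from below with test vectors in $\nbran(I-B(X))$.

\begin{lemma}\label{kernel}
If $X\to R$, then $K_Xg\to g\otimes1$ for all $g\in\hardy$, and $F(X)\to F(R)$ strongly for all $F\in\mult$.
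\end{lemma}
\begin{proof}
Products and square roots are strongly continuous on bounded sets, so $\Delta_X$ tends strongly to the projection onto $\C1$. Hence $\Delta_X(X^\omega)^*g\to\ip{R^\omega1}{g}1$ for each $\omega$, and $K_Xg\to g\otimes1$ weakly. All of these vectors have norm $\|g\|$, so the convergence is in norm. By (\ref{Poisson}),
$$ F(X)g-F(R)g=K_X^*\big[(F(R)\otimes I)(K_Xg-g\otimes1)+F(R)g\otimes1-K_XF(R)g\big]\to0. \qedhere $$
\end{proof}

\begin{lemma}\label{upper}
For every strict row contraction $X$,
$$ (I+\nbre H_B(X))^{-1}\leq K_X^*\left((I+T)^{-1}\otimes I\right)K_X. $$
\end{lemma}
\begin{proof}
Write $K_Xh=\sum_nk_n$, where $k_n$ is homogeneous of degree $n$ in the first tensor factor. Then $\|k_n\|\leq\|X\|^n\|h\|$. Put $T_r:=\nbre H_B(rR)$. The compression of $T_r$ to the homogeneous polynomials of degree $n$ is the scalar $\mu(I)$, so $\|(\sqrt{T_r}\otimes I)k_n\|=\mu(I)^{1/2}\|k_n\|$. Also, (\ref{Poisson}) gives $\|(\sqrt{T_r}\otimes I)K_Xh\|^2=\ip{h}{\nbre H_B(rX)h}$. The form of $T$ lies below $q_\mu$ on polynomials, so by (\ref{Clark}),
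\begin{align*}
\Big\|(\sqrt T\otimes I)\sum_{n\leq N}k_n\Big\|&\leq\lim_{r\uparrow1}\Big\|(\sqrt{T_r}\otimes I)\sum_{n\leq N}k_n\Big\|\\
&\leq\ip{h}{\nbre H_B(X)h}^{1/2}+\mu(I)^{1/2}\sum_{n>N}\|k_n\|.
\end{align*}
Let $N\to\infty$. Since $\sqrt T\otimes I$ is closed, $K_Xh$ lies in its domain and
$$ \|(\sqrt T\otimes I)K_Xh\|^2\leq\ip{h}{\nbre H_B(X)h}. $$
Apply (\ref{square}) to $T\otimes I$ and the vectors $K_Xg$, $K_Xh$. As $K_X$ is an isometry, we obtain
$$ 2\nbre\ip gh-\|h\|^2-\ip{h}{\nbre H_B(X)h}\leq\ip{K_Xg}{((I+T)^{-1}\otimes I)K_Xg}. $$
Taking the supremum over $h$ proves the lemma.
\end{proof}

\begin{lemma}\label{Abel}
Let $p$ be a polynomial, $0<t<1$, and $f_t:=(I-tb)^{-1}p$. Then
$$ \|f_t\|^2-\|bf_t\|^2\leq q_{\mu_{tB}}(p)\quad\mbox{and}\quad\|(I-b)f_t-p\|^2\leq(1-t)\,q_{\mu_{tB}}(p). $$
Moreover, $q_{\mu_{tB}}(p)\to q_\mu(p)$ as $t\uparrow1$, and $q_{\mu_{tB}}(1)\leq\frac{1+|B(0)|}{1-|B(0)|}$.
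\end{lemma}
\begin{proof}
The function $H_{tB}$ is bounded and $H_{tB}(R)=(I+tb)(I-tb)^{-1}$. Hence
$$ q_{\mu_{tB}}(p)=\|f_t\|^2-t^2\|bf_t\|^2\geq(1-t^2)\|bf_t\|^2. $$
Both inequalities follow, since $(I-b)f_t-p=-(1-t)bf_t$. The coefficients of $tB$ converge to those of $B$, and $q_{\mu_{tB}}(1)=\nbre H_{tB}(0)$, which gives the remaining claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $g$. Put $M:=\ip{g}{(I+T)^{-1}g}$, and let $\Phi(f)$ be the expression inside the supremum in (\ref{sup}). Lemma \ref{Abel} gives
$$ \liminf_{t\uparrow1}\Phi(f_t)\geq2\nbre\ip gp-\|p\|^2-q_\mu(p) $$
for every polynomial $p$, so $\sup\Phi\geq M$ by Lemma \ref{variational}.

Let $g_X:=(I+\nbre H_B(X))^{-1}g$. Lemmas \ref{kernel} and \ref{upper} show that $\limsup\ip{g}{g_X}\leq M$. Now fix $f$ and put $h_X:=(I-B(X))f$. By (\ref{Cayley}) and (\ref{square}),
$$ \|h_X-g_X\|^2+\left(2\nbre\ip{g}{h_X}-\|h_X\|^2-\|f\|^2+\|B(X)f\|^2\right)\leq\ip{g}{g_X}. $$
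By Lemma \ref{kernel}, $h_X\to(I-b)f$ and the term in parentheses tends to $\Phi(f)$. Therefore
\begin{equation}\label{twobounds}
\Phi(f)\leq\liminf\ip{g}{g_X}\leq\limsup\ip{g}{g_X}\leq M,\quad\quad\limsup\|g_X-(I-b)f\|^2\leq M-\Phi(f).
\end{equation}
The first chain shows that $\sup\Phi=M$, which is (\ref{sup}), and that $\ip{g}{g_X}\to M$. Since $g$ is arbitrary, polarization gives $g_X\to(I+T)^{-1}g$ weakly. The right side of the last inequality in (\ref{twobounds}) can be made arbitrarily small, so the net $g_X$ is Cauchy and converges in norm.
\end{proof}

In particular, $T$ is a limit of the values of $\nbre H_B$ at points of $\ball$.

\begin{cor}\label{matrix}
Let $P_n$ be finite rank projections on $\hardy$ converging strongly to $I$, and let $0<r_n<1$ with $r_n\to1$. If $Z^{(n)}\in\ball$ is the compression of $r_nR$ to $\nbran P_n$, then
$$ (I+T)^{-1}=SOT-\lim_{n}\big(I+\nbre H_B(Z^{(n)})\big)^{-1}P_n. $$
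\end{cor}
\begin{proof}
We have $Z^{(n)}\oplus0\to R$ and $H_B(Z^{(n)}\oplus0)=H_B(Z^{(n)})\oplus H_B(0)I$.
\end{proof}

\begin{eg}\label{sot}
Convergence of the adjoints cannot be dropped from Theorem \ref{main}. Let $V_n$ agree with $R_1$ on all monomials, except that $V_n\fz_1^{n-1}=1$. Then $(V_n,R_2,\dots,R_d)$ is a row isometry converging strongly to $R$. The span of $1,\fz_1,\dots,\fz_1^{n-1}$ reduces $V_n$, and $V_n^n=I$ there. Take
$$ H_B(Z)=\sum_{n\geq1}2^{-n}(I+Z_1^n)(I-Z_1^n)^{-1};\quad\quad X^{(n)}=r_n(V_n,R_2,\dots,R_d). $$
On that span, $\nbre H_B(X^{(n)})\geq2^{-n}(1-r_n^n)^{-1}$. If $r_n\to1$ quickly enough, it follows that $(I+\nbre H_B(X^{(n)}))^{-1}1\to0$, whereas $(I+T)^{-1}1\neq0$.
\end{eg}

\section{The exact Radon-Nikodym formula}\label{formula}

We now solve the extremal problem (\ref{sup}). Put
$$ D_b:=\sqrt{I-b^*b},\quad\quad\mathcal D:=\{k\in\hardy\,|\,D_bk\in\nbran(I-b^*)\}, $$
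and let $P$ be the projection onto the closure of $\mathcal D$.

\begin{thm}\label{RN}
The space $\nbran(I-b)$ is a core for $\sqrt T$, and
$$ \|\sqrt T(I-b)f\|=\|PD_bf\|;\quad\quad f\in\hardy. $$
\end{thm}
\begin{proof}
Let $\mathcal G\subseteq\hardy\oplus\hardy$ be the closure of $\{(I-b)f\oplus D_bf\,|\,f\in\hardy\}$. A vector $y\oplus k$ is orthogonal to $\mathcal G$ exactly when $(I-b^*)y+D_bk=0$. Hence $0\oplus k\in\mathcal G$ if and only if $k\perp\mathcal D$. It follows that $\mathcal G$ is the orthogonal sum of $0\oplus\mathcal D^\perp$ and
$$ \mathcal G_0:=\ov{\{(I-b)f\oplus PD_bf\,|\,f\in\hardy\}}. $$
No non-zero vector $0\oplus k$ lies in $\mathcal G_0$. So $\mathcal G_0$ is the graph of a closed, densely-defined operator $A$ with core $\nbran(I-b)$, and $A(I-b)f=PD_bf$. By (\ref{sup}),
$$ \ip{g}{(I+T)^{-1}g}=\sup_{h\oplus k\in\mathcal G}\left(2\nbre\ip gh-\|h\|^2-\|k\|^2\right). $$
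Deleting the component of $k$ in $\mathcal D^\perp$ can only increase this expression, so the supremum may be taken over $\mathcal G_0$. By (\ref{square}) it equals $\ip{g}{(I+A^*A)^{-1}g}$. Thus $T=A^*A$.
\end{proof}

\begin{cor}\label{criteria}
\begin{enumerate}
\item Fatou's formula (\ref{FF}) holds if and only if $\mathcal D$ is dense.
\item The NC measure $\mu_B$ is singular if and only if $\nbran D_b\cap\nbran(I-b^*)=\{0\}$.
\item If $2I-b-b^*=G^*G$ for some $G\in R^\infty_d$, then (\ref{FF}) holds.
\end{enumerate}
\end{cor}
\begin{proof}
Equation (\ref{FF}) says that $PD_b=D_b$. Since $\nbker D_b\subseteq\mathcal D$, this is equivalent to $P=I$. Next, $T=0$ if and only if $D_bP=0$, and $D_b\mathcal D=\nbran D_b\cap\nbran(I-b^*)$.

The third statement is the observation made at the end of \cite{JM-Fatou}, and we include a proof. Let $k\perp\mathcal D$, and choose $f_n$ with $(I-b)f_n\to0$ and $D_bf_n\to k$. Since $\|Gf\|^2=\|(I-b)f\|^2+\|D_bf\|^2$ for all $f$, the sequence $Gf_n$ converges to a vector of norm $\|k\|$. By triangularity, each coefficient of $f_n$ tends to $0$, and so does each coefficient of $Gf_n$. Hence $k=0$.
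\end{proof}

For the construction in the next section we need a test for singularity that is stable under weak limits. Let $\fB$ be the closed unit ball of $R^\infty_d$, with the weak operator topology ($WOT$). For $x\in\fB$ define
\begin{equation}\label{sigma}
\sigma(x):=\inf_{f\in\hardy}\left(\|(I-x)f-1\|^2+\|f\|^2-\|xf\|^2\right)\geq0.
\end{equation}

\begin{lemma}\label{open}
The NC measure $\mu_B$ is singular if and only if $\sigma(b)=0$. For compact $\Gamma\subseteq\partial\D$ and $\eps>0$, the set $\{x\in\fB\,|\,\sigma(\alpha x)<\eps\mbox{ for all }\alpha\in\Gamma\}$ is open in $\fB$.
\end{lemma}
\begin{proof}
By (\ref{sup}), $\sigma(b)=1-\ip{1}{(I+T)^{-1}1}$. The expression in (\ref{sigma}) equals
$$ 1-2\nbre\ip{1}{(I-x)f}+2\nbre\ip{f}{(I-x)f}, $$
which is $WOT-$continuous in $x$. Hence $(\alpha,x)\mapsto\sigma(\alpha x)$ is upper semi-continuous, and the second claim follows by compactness of $\Gamma$.
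\end{proof}

\section{Non-inner functions with singular Clark measures}\label{counter}

From now on $d\geq2$. In one variable, the functions with a singular Clark measure are the inner functions, and these all lie on the unit sphere of $H^2$. The situation in several variables is very different.

\begin{thm}\label{generic}
Let $\mathscr S$ be the set of $B\in\schur$ such that $\mu_{\alpha B}$ is singular for every $\alpha\in\partial\D$. With respect to $\|\cdot\|_2$, the set $\mathscr S$ is a $G_\delta$ in $\schur$, and $\mathscr S\cap\A$ is dense in $\schur$.
\end{thm}

The proof is an iteration, and the idea of one step is as follows. Suppose that $I-x^*x=a^*a$, and that $w\in R^\infty_d$ is an isometry whose range consists of approximate eigenvectors of $x$ with a unimodular eigenvalue. We add a small multiple, $swa$, to $x$, and correct the sum so that it is contractive. The defect of a test vector $f$ in (\ref{sigma}) can then be cancelled by adding a large multiple of $waf$ to $f$. This makes $\sigma(\alpha x)$ small for $\alpha$ in an arc of length about $s^{3/2}$. The isometries used at different steps have orthogonal ranges, so the total change in $x$ is controlled by $\sum s^2$. We can make this sum small while the arcs cover the circle infinitely often.

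\subsection{Complemented contractions}
Let $\cR:=\{F(R)\,|\,F\in\A\}$. For $x=F(R)\in\cR$ put $\hat x(z):=F(z,0,\dots,0)$. The map $x\mapsto\hat x$ is a contractive homomorphism into the disk algebra, $\mathcal A(\D)$, and it sends $\varphi(R_1)$ to $\varphi$ and $R_2$ to $0$. We will repeatedly use that the isometries $R_1^lR_2$, $l\geq0$, have pairwise orthogonal ranges.

\begin{defn}
A finite matrix $x$ over $\cR$ is \emph{complemented} if $I-x^*x=y^*y$ for some finite matrix $y$ over $\cR$. A function $\varphi$ in the closed unit ball of $\mathcal A(\D)$ is \emph{non-extreme} if $\log(1-|\varphi|^2)$ is integrable on $\partial\D$.
\end{defn}

\begin{lemma}\label{comp}
\begin{enumerate}
\item Isometries over $\cR$ and contractive scalar matrices are complemented, as are direct sums and products of complemented matrices. If $x\in\cR$ is complemented, then $I-x^*x=a^*a$ for some $a\in\cR$.
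\item A polynomial in $R$ of norm less than $1$ is complemented.
\item If $\varphi$ is non-extreme, then $\varphi(R_1)$ is complemented.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For products, use $I-(x_1x_2)^*x_1x_2=(I-x_2^*x_2)+x_2^*(I-x_1^*x_1)x_2$. A column $y=(y_l)$ may be replaced by $a=\sum_lR_1^lR_2y_l$. The other claims are clear.

(2) This is the NC Fej\'er-Riesz theorem of Popescu. By \cite[Theorem 1.5]{Pop-entropy}, a bounded operator $W\geq\eps I>0$ with $L_j^*WL_k=\delta_{j,k}W$ equals $a^*a$ for some $a\in R^\infty_d$ with dense range. Such an $a$ is invertible in $R^\infty_d$. When $W=I-x^*x$ and $x$ is a polynomial in $R$, the vector $a1=(a^{-1})^*W1$ is a polynomial, so $a\in\cR$.

(3) Let $u:=1-|\varphi|^2$ on $\partial\D$. Choose $\rho\geq0$, smooth on the open set $\{u>0\}$, with $u/2\leq\rho^2\leq2u/3$. Then $\rho$ is continuous and $\log\rho$ is integrable. Let $\psi_0$ be the outer function with modulus $\rho$. It is continuous at the points where $u>0$, because $\log\rho$ is smooth near them. It tends to $0$ at the zeros of $u$, because $|\psi_0|$ is dominated by the Poisson integral of $\rho$. So $\psi_0\in\mathcal A(\D)$ and $u/3\leq u-|\psi_0|^2\leq u/2$. Repeating this with $u-|\psi_0|^2$ in place of $u$, and so on, gives $u=\sum_{l\geq0}|\psi_l|^2$ with $\psi_l\in\mathcal A(\D)$ and $\|\psi_l\|_\infty^2\leq2^{-l}$.

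Since $R_1$ is a unilateral shift, $\psi(R_1)^*\psi(R_1)$ is an ampliation of the Toeplitz operator with symbol $|\psi|^2$. Hence $a:=\sum_lR_1^lR_2\psi_l(R_1)\in\cR$ obeys $a^*a=I-\varphi(R_1)^*\varphi(R_1)$.
\end{proof}

\begin{lemma}\label{interp}
Let $F\subset\partial\D$ be a closed null set and let $\gamma:F\to\partial\D$ be continuous. There is a non-extreme $\varphi$ with $\varphi|_F=\gamma$. If $\gamma$ takes only the values $\pm1$, then $\|1-\varphi\|_2$ can be made arbitrarily small.
\end{lemma}
\begin{proof}
The Rudin-Carleson theorem gives an extension $\varphi_0\in\mathcal A(\D)$ of $\gamma$ of norm at most $1$. There is also a peak function $\chi\in\mathcal A(\D)$, equal to $1$ on $F$ and of modulus less than $1$ elsewhere; see \cite[Chapter 6]{Hoff} for both facts. Put $\varphi:=\varphi_0(1+\chi)/2$. Then $1-|\varphi|^2\geq|1-\chi|^2/4$, so $\varphi$ is non-extreme. The functions $(\varphi+r)/(1+r\varphi)$, $0<r<1$, are also non-extreme. They retain the values $\pm1$, and they tend to $1$ boundedly and almost everywhere as $r\uparrow1$.
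\end{proof}

Given a non-extreme $\varphi$ and $c,s\geq0$ with $c^2+s^2=1$, define
\begin{equation}\label{U}
\beta:=\frac{I-\varphi(R_1)}2,\quad\quad U:=\begin{pmatrix}I-(1-c)\beta&s\beta\\ s\beta&I-(1+c)\beta\end{pmatrix}.
\end{equation}
A scalar unitary which diagonalizes the reflection $\left(\begin{smallmatrix}c&s\\ s&-c\end{smallmatrix}\right)$ carries $U$ to $I\oplus\varphi(R_1)$. Hence $U$ is complemented. Note that $\|\beta\|\leq1$, and that $\beta\to0$ strongly as $\|1-\varphi\|_2\to0$.

Fix a Cantor set $E\subset\partial\D$ of measure zero. It maps continuously onto the circle, so Lemma \ref{interp} provides a non-extreme $\theta$ with $\theta(E)=\partial\D$.

\begin{defn}
An element $x\in\cR$ is \emph{admissible} if it is complemented and $\hat x=\theta$ on $E$.
\end{defn}

If $x$ is admissible then $\hat x$ is not constant, so $|\hat x(0)|<1$.

\begin{lemma}\label{dense}
The admissible elements are strongly dense in $\fB$.
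\end{lemma}
\begin{proof}
Scaled Ces\`aro means show that it is enough to approximate a polynomial $p$ in $R$ of norm less than $1$. Take a non-extreme $\varphi$ equal to $-1$ on $E$, and take $c=0$, $s=1$ in (\ref{U}). The upper left entry of $U(p\oplus\theta(R_1))U$ is
$$ x=(I-\beta)\,p\,(I-\beta)+\beta\,\theta(R_1)\,\beta. $$
It is complemented by Lemma \ref{comp}, and admissible because $\hat\beta=1$ on $E$. As $\|1-\varphi\|_2\to0$, it tends strongly to $p$.
\end{proof}

\subsection{The perturbation step}
For $\zeta\in\partial\D$ and $k\geq1$, consider the isometry
$$ w(\zeta,k):=\frac1{\sqrt k}\sum_{l=k}^{2k-1}\ov\zeta^{\,l}R_1^lR_2\in\cR. $$
The ranges of $w(\zeta,k)$ and $w(\zeta',k')$ are orthogonal when $k'\geq2k$. Also, $w(\zeta,k)^*$ annihilates the polynomials of degree at most $k$.

\begin{lemma}\label{eigen}
Let $x\in\cR$ be a contraction, $\lambda:=\hat x(\zeta)$, and $w:=w(\zeta,k)$. Then
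$$ \limsup_{k\to\infty}\|(x-\lambda I)w\|^2\leq1-|\lambda|^2\quad\mbox{and}\quad\limsup_{k\to\infty}\|w^*(I-x^*x)w\|\leq1-|\lambda|^2. $$
\end{lemma}
\begin{proof}
For $k>n$ we have $w^*R_1^nw=(1-n/k)\zeta^nI$, and $w^*R_1^nR_j=0$ if $j\neq1$. Thus $w^*xw\to\lambda I$ in norm when $x$ is a monomial, and hence for all $x\in\cR$. Consequently
$$ 0\leq w^*(x-\lambda I)^*(x-\lambda I)w=w^*x^*xw-|\lambda|^2I+o(1). $$
Together with $w^*x^*xw\leq I$, this gives both estimates.
\end{proof}

\begin{prop}\label{step}
Let $x$ be admissible, with $I-x^*x=a^*a$, $a\in\cR$, and let $C\geq\frac{1+|\hat x(0)|}{1-|\hat x(0)|}$. Let $\alpha_0\in\partial\D$, $0<s<1$ and $c:=\sqrt{1-s^2}$. There are admissible $x_n$ and isometries $w_n=w(\zeta_n,k_n)$, with $k_n\to\infty$, such that as $n\to\infty$:
\begin{enumerate}
\item $x_n\to x$ in $WOT$,
\item $\|x_n-x-sw_na\|\leq s^2+o(1)$,
\item $\sigma(\alpha x_n)\leq Cs^{-2}|c\alpha_0-\alpha|^2+o(1)$, uniformly for $\alpha\in\partial\D$.
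\end{enumerate}
\end{prop}
\begin{proof}
Since $\hat x(E)=\partial\D$ and $E$ is nowhere dense, we can choose $\zeta_n\in\partial\D\setminus E$ with $\hat x(\zeta_n)\to\ov{\alpha_0}$. By Lemma \ref{interp} there are non-extreme $\varphi_n$ with
$$ \varphi_n|_E=1,\quad\quad\varphi_n(\zeta_n)=-1,\quad\quad\|1-\varphi_n\|_2\to0. $$
Let $\beta_n$ and $U_n$ be the corresponding operators (\ref{U}). Then $\beta_n\to0$ strongly, $\hat\beta_n=0$ on $E$, and $\hat\beta_n(\zeta_n)=1$. For each $n$, apply Lemma \ref{eigen} to $x$ and to $\beta_n$ at the point $\zeta_n$. This lets us choose $k_n\geq n$ so large that
\begin{equation}\label{three}
\|(x-\ov{\alpha_0}I)w_n\|\to0,\quad\quad\|aw_n\|\to0,\quad\quad\|(\beta_n-I)w_n\|\to0.
\end{equation}
Define
$$ x_n:=(I-(1-c)\beta_n)\,x+s\beta_nw_na. $$
This is the first row of $U_n$ times the isometric column $\left(\begin{smallmatrix}x\\ w_na\end{smallmatrix}\right)$, so it is complemented. It is admissible since $\hat x_n=\hat x$ on $E$. We have
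\begin{equation}\label{error}
x_n-x-sw_na=-(1-c)\beta_nx+s(\beta_n-I)w_na.
\end{equation}
As $1-c\leq s^2$, this proves (2). The right side of (\ref{error}) tends to $0$ strongly, and so does $w_n^*$, which proves (1). From (\ref{three}) we also obtain
\begin{equation}\label{resonance}
\|x_nw_n-c\,\ov{\alpha_0}\,w_n\|\to0.
\end{equation}

To prove (3), fix $0<t<1$. For $\alpha\in\partial\D$ put $f:=(I-t\alpha x)^{-1}1$ and $u:=af$. Lemma \ref{Abel}, applied to $\alpha x$, gives
\begin{equation}\label{fbounds}
\|u\|^2=\|f\|^2-\|xf\|^2\leq C,\quad\quad\|(I-\alpha x)f-1\|^2\leq(1-t)C.
\end{equation}
As $\alpha$ varies, $f$ ranges over a compact set, so all error terms below are uniform in $\alpha$. We test (\ref{sigma}) on
$$ f_n:=f+\frac{c\alpha_0}{s}\,w_nu. $$
By (\ref{error}) and (\ref{resonance}),
$$ x_nf_n=xf+sw_nu+\frac{c^2}sw_nu+o(1)=xf+\frac1sw_nu+o(1). $$
The vectors $w_nu$ have norm $\|u\|$. Since $w_n^*\to0$ strongly, they are asymptotically orthogonal to $f$, $xf$ and $1$. Therefore
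\begin{align*}
\|f_n\|^2-\|x_nf_n\|^2&=\|f\|^2-\|xf\|^2+\frac{c^2-1}{s^2}\|u\|^2+o(1)=o(1),\\
\|(I-\alpha x_n)f_n-1\|^2&=\|(I-\alpha x)f-1\|^2+\frac{|c\alpha_0-\alpha|^2}{s^2}\|u\|^2+o(1).
\end{align*}
Adding these and using (\ref{fbounds}),
$$ \limsup_n\,\sup_\alpha\left(\sigma(\alpha x_n)-Cs^{-2}|c\alpha_0-\alpha|^2\right)\leq(1-t)C. $$
The sequence $x_n$ does not depend on $t$, so we may let $t\uparrow1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
By Lemma \ref{open}, $\mathscr S$ is the intersection over $n$ of the sets
$$ \{B\in\schur\,|\,\sigma(\alpha B(R))<1/n\mbox{ for all }\alpha\in\partial\D\}, $$
and these are open for $\|\cdot\|_2$. By Lemma \ref{dense}, it remains to approximate a given admissible $x_0$ by operators $B(R)$ with $B\in\mathscr S\cap\A$. We will do this in operator norm.

Fix $\rho$ with $|\hat x_0(0)|<\rho<1$, and put $C:=(1+\rho)/(1-\rho)$. For an integer $N\geq1$ and $j\geq1$, set
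$$ s_j:=(j+N)^{-2/3},\quad\quad\alpha_j:=\exp\Big(i\sum_{l=1}^js_l^{3/2}\Big),\quad\quad\Gamma_j:=\{\alpha\in\partial\D\,|\,|\alpha-\alpha_j|\leq s_j^{3/2}\}. $$
Since $\sum s_j^{3/2}=\infty$, every point of $\partial\D$ belongs to infinitely many $\Gamma_j$. On the other hand, $\delta:=\sum s_j^2$ is finite and tends to $0$ as $N\to\infty$. With $c_j:=(1-s_j^2)^{1/2}$ we have
\begin{equation}\label{arc}
s_j^{-2}|c_j\alpha_j-\alpha|^2\leq s_j^{-2}(s_j^2+s_j^{3/2})^2\leq4s_j;\quad\quad\alpha\in\Gamma_j.
\end{equation}

We construct admissible $x_j$ and decreasing sets $V_j$, each a closed neighbourhood of $x_j$ in $\fB$. Start with $V_0:=\{x\in\fB\,|\,|\ip{1}{x1}|\leq\rho\}$. Given $x_{j-1}$ and $V_{j-1}$, write $I-x_{j-1}^*x_{j-1}=a_{j-1}^*a_{j-1}$ with $a_{j-1}\in\cR$. Apply Proposition \ref{step} to $x_{j-1}$ with the parameters $s_j$ and $\alpha_j$, and take $n$ large. By (\ref{arc}), this yields an admissible $x_j$ in the interior of $V_{j-1}$ and an isometry $w_j=w(\zeta_j,k_j)$, with $k_j\geq2k_{j-1}$ if $j>1$, such that
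$$ \|x_j-x_{j-1}-s_jw_ja_{j-1}\|\leq2s_j^2\quad\mbox{and}\quad\sigma(\alpha x_j)<5Cs_j\ \mbox{ for all }\alpha\in\Gamma_j. $$
By Lemma \ref{open}, there is a closed neighbourhood $V_j\subseteq V_{j-1}$ of $x_j$ such that
\begin{equation}\label{persist}
\sigma(\alpha x)<5Cs_j;\quad\quad x\in V_j,\ \alpha\in\Gamma_j.
\end{equation}

The $w_j$ have pairwise orthogonal ranges and the $a_j$ are contractions. Hence, for $0\leq j<j'$,
$$ \|x_{j'}-x_j\|\leq\Big(\sum_{l>j}s_l^2\Big)^{1/2}+2\sum_{l>j}s_l^2. $$
So $x_j$ converges in norm to a contraction $b=B(R)$ with $B\in\A$ and $\|b-x_0\|\leq\sqrt\delta+2\delta$. The limit belongs to every $V_j$, and in particular $B\in\schur$. For any $\alpha\in\partial\D$, (\ref{persist}) gives $\sigma(\alpha b)<5Cs_j$ for infinitely many $j$. Thus $\sigma(\alpha b)=0$, and $\mu_{\alpha B}$ is singular by Lemma \ref{open}. Letting $N\to\infty$ completes the proof.
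\end{proof}

\begin{cor}\label{answers}
For every $0<\eps<1$ there is a contractive $B\in\A$ with $\|B\|_2<\eps$, so that $B$ is not inner, such that for every $\alpha\in\partial\D$ and $b:=\alpha B(R)$:
\begin{enumerate}
\item $\mu_{\alpha B}$ is singular.
\item The left side of Fatou's formula (\ref{FF}) is $0$, while $\ip{1}{(I-b^*b)1}>1-\eps^2$.
\item The positive multi-Toeplitz operator $2I-b-b^*$ dominates $(I-b)^*(I-b)\neq0$, but it is not equal to $G^*G$ for any $G\in R^\infty_d$.
\end{enumerate}
\end{cor}
\begin{proof}
Apply Theorem \ref{generic} to approximate the zero function. This gives (1) and (2). For (3), note that $2I-b-b^*=(I-b)^*(I-b)+D_b^2$, and that a factorization would contradict (2) by Corollary \ref{criteria}.
\end{proof}

The third statement answers Popescu's question in the negative. By the results of \cite{JM-sub} quoted in the introduction, none of these functions $B$ is NC rational.

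\section{A singular NC measure which is weak$-*$ continuous}\label{weak}

On the circle, a measure is absolutely continuous exactly when it extends to a weak$-*$ continuous functional on $L^\infty$. The NC analogue of $L^\infty$ is the weak$-*$ closure, $\mathscr T_d$, of $\mathscr A_d$, and it is asserted in \cite{JM-ncld} (see Section 1.1 of the arXiv version) that the same equivalence holds for NC measures. For $d\geq2$, the following proposition shows that weak$-*$ continuity does not imply absolute continuity. Its proof is independent of Sections \ref{limits}--\ref{counter}.

\begin{prop}
There is a non-zero singular NC measure which extends to a positive weak$-*$ continuous functional on $\mathscr T_d$.
\end{prop}
\begin{proof}
For a polynomial $h$, let $m_h(y):=\ip{h}{yh}$, $y\in\mathscr T_d$. Let $\mathcal W$ be the norm closure of the set of all $m_h$. This is a complete metric space of positive weak$-*$ continuous functionals. The sets
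$$ O_\eps:=\{\mu\in\mathcal W\,|\,\|p-1\|^2+q_\mu(p)<\eps\mbox{ for some polynomial }p\} $$
are open in $\mathcal W$. We claim that they are dense. Granting this, Baire's theorem provides $\mu\in\bigcap_nO_{1/n}$ with $\mu(I)>0$. Lemma \ref{variational} then gives $\ip{1}{(I+T)^{-1}1}=1$, so $\mu$ is singular.

To prove the claim, fix a polynomial $h$ and $0<\delta<\sqrt\eps$. Put
$$ v:=n^{-1/2}(1+\fz_1+\cdots+\fz_1^{n-1}),\quad\quad u:=v/\|v^2\|. $$
Then $\|v\|=\|uv\|=1$, while $\|u\|\to0$ as $n\to\infty$. For any polynomial $\phi$ in $\fz_1$, right multiplication by $\fz_2\phi$ is $\|\phi\|$ times an isometry commuting with $L$. In particular $m_{h\fz_2uv}=m_h$. Define
$$ h':=h\fz_2uv+\delta v,\quad\quad p:=1-\delta^{-1}h\fz_2u. $$
Then $\|m_{h'}-m_h\|\leq\delta(2\|h\|+\delta)$ and $\|p-1\|=\delta^{-1}\|h\|\|u\|$. Multiplying out,
$$ ph'=\delta v-\delta^{-1}(h\fz_2u\,h)\,\fz_2uv. $$
If $C_h$ is the sum of the moduli of the coefficients of $h$, it follows that
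$$ q_{m_{h'}}(p)^{1/2}=\|ph'\|\leq\delta+\delta^{-1}C_h\|h\|\|u\|. $$
So $m_{h'}\in O_\eps$ for large $n$. Since $\delta$ can be taken arbitrarily small, $m_h$ lies in the closure of $O_\eps$.
\end{proof}

\end{document}
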